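\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\Step}[1]{\medskip\noindent{\bf #1}\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\var}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal decay of singularities for the spatially homogeneous
Boltzmann equation with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an optimal form of the Mouhot--Villani decomposition theorem for
hard potentials with cut-off. The dimension is any $N\ge2$, the angular
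kernel is only integrable, and the initial datum may be a measure with
finite energy. We prove that (i) the solution is the sum of two nonnegative
parts, one bounded in the Schwartz class and the other of size
$e^{-\nu_0t+o(t)}$, where $\nu_0$ is the minimum of the equilibrium
collision frequency; (ii) the rate $\nu_0$ cannot be improved; (iii) for
power-law kernels, the term $o(t)$ can be removed if and only if the angles
smaller than $\var$ carry a mass $o(1/|\log\var|)$. Along the way we prove
uniform exponential convergence to equilibrium with no pointwise upper or
lower bound on the angular kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how fast the spatially homogeneous Boltzmann equation with hard
potentials and angular cut-off erases the singularities of its initial
datum. They are known to persist for all times, with an exponentially small
amplitude. Our purpose is to find the exact exponent. We first describe the
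setting.

The unknown is a nonnegative measure $F_t$ on the velocity space $\R^N$,
$N\ge2$, and the equation is
\begin{equation}\label{eq:B}
\partial_tF=Q(F,F).
\end{equation}
On densities the collision operator is given by
\[
Q(f,f)(v)=\int_{\R^N}\int_{\Sp}B\,\bigl(f(v')f(v'_*)-f(v)f(v_*)\bigr)
\,d\sigma\,dv_*,
\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
\]
and it extends to measures by duality. We write $\jap v=(1+|v|^2)^{1/2}$ and
consider kernels
\[
B=\Phi(|v-v_*|)\,b(\cos\theta),\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Two assumptions are in force throughout.
\begin{itemize}
\item {\bf Cut-off.} The function $b$ is nonnegative and
$0<\int_{\Sp}b\,d\sigma<\infty$. Without changing the equation, we take $b$
even and of integral one. Then
\[
\beta(d\theta)=|\mathbb S^{N-2}|\,b(\cos\theta)\sin^{N-2}\theta\,d\theta
\]
is a probability measure on $[0,\pi]$, and we set $m(\var)=\beta([0,\var])$.

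\item {\bf Hard potentials.} There are $\gamma\in(0,2]$, $a\in(0,1]$ and
$c_\Phi,C_\Phi>0$ such that, for $r,\tilde r\ge0$ with $|r-\tilde r|\le1$,
\begin{equation}\label{eq:Phi}
c_\Phi r^\gamma\le\Phi(r)\le C_\Phi r^\gamma,\qquad
|\Phi(r)-\Phi(\tilde r)|\le C_\Phi\jap r^\gamma|r-\tilde r|^a .
\end{equation}
\end{itemize}
These cover hard spheres, the power laws $\Phi(r)=r^\gamma$ with
$0<\gamma\le2$, and all the kernels of~\cite{MV}. Some statements involve
the further condition
\begin{equation}\label{eq:log}
\lim_{\var\to0}m(\var)\log(1/\var)=0 .
\end{equation}

\Remark Condition~\eqref{eq:log} holds when $m(\var)\le C\var^\delta$ for
some $\delta>0$, as is assumed in~\cite{MV}. In particular it holds when
$b\in L^p(\Sp)$ for some $p>1$. It fails when $\beta$ has density
$\theta^{-1}|\log\theta|^{-2}$ near $0$.
\medskip

We leave aside the Dirac masses, which are stationary. After a translation
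and a change of units, which preserve the form of~\eqref{eq:Phi}, we may
assume
\begin{equation}\label{eq:norm}
\int dF_t=1,\qquad\int v\,dF_t=0,\qquad\int|v|^2\,dF_t=N .
\end{equation}
The equilibrium, its collision frequency and the minimum of the latter are
\[
M(v)=\frac{e^{-|v|^2/2}}{(2\pi)^{N/2}},\qquad
\nu=\Phi(|\cdot|)*M,\qquad\nu_0=\min_{\R^N}\nu>0 .
\]
For $\Phi(r)=r^\gamma$ one has
$\nu_0=\nu(0)=2^{\gamma/2}\Gamma(\frac{N+\gamma}2)/\Gamma(\frac N2)$. We
denote by $\lambda_1$ the spectral gap of the linearized collision operator
in $L^2(M)$.
\medskip

The earlier results closest to ours are the following.
\begin{itemize}
\item {\bf The Cauchy problem} was solved for integrable data of finite
energy by Mischler and Wennberg~\cite{MW}. For $\Phi(r)=r^\gamma$, Lu and
Mouhot~\cite{LM1} proved that every nonnegative measure with finite mass and
energy gives rise to a unique conservative solution, all of whose moments
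are bounded away from $t=0$.

\item {\bf The decomposition theorem} of Mouhot and
Villani~\cite[Theorem~5.5]{MV} assumes $b\in L^2(\Sp)$ and an initial
density in $L^2$ with finite energy. For given $s$ and $k$, it writes the
solution as a nonnegative function bounded in the weighted Sobolev space
$H^s_k$, plus a signed remainder which is $O(e^{-\lambda t})$ in $L^1$. The
decomposition depends on $s$, and the rate given by the proof tends to zero
as $s\to\infty$. For hard spheres the $L^2$ assumption on the datum is
removed in~\cite[Theorem~7.2]{MV}, using work of Abrahamsson~\cite{Ab}.

\item {\bf Exponential convergence to equilibrium} goes back to
Arkeryd~\cite{Ar}. Mouhot~\cite{Mo} obtained the rate $\lambda_1$ with
explicit constants, and the first term of the long-time expansion. Such a
result also gives a decomposition, with smooth part $M$ and a signed
remainder. In the setting of~\cite{Mo}, which includes hard spheres, one has
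$\lambda_1<\nu_0$, and $-\nu_0$ is the edge of the essential spectrum.

\item {\bf For measures}, Lu and Mouhot~\cite{LM2} proved convergence at the
rate $\lambda_1$ when $N\ge3$, $\Phi(r)=r^\gamma$,
$\gamma\le\min(2,N-2)$, and $b$ is bounded above and below by positive
constants. They extract a bounded part of the solution by iterating the gain
operator.

\item {\bf For integrable angular kernels}, Alonso, Gamba and
Taskovi\'c~\cite{AGT} proved exponential convergence and a decomposition
theorem, assuming $b\ge b_0>0$ and finite initial entropy. For polyatomic
gases, Alonso and \v Coli\'c~\cite{AC} obtained a decomposition into two
nonnegative parts with a gain of one derivative.
\end{itemize}

To our knowledge the optimal rate in the decomposition theorem had not been
determined, even for hard spheres. Under the two standing assumptions we
prove the following.
\begin{itemize}
\item Every solution can be written $F_t=f^S_t+F^R_t$ with {\bf both parts
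nonnegative}. The same function $f^S_t$ is bounded in all the spaces
$H^s_k$, and all the moments of $F^R_t$ are at most $e^{-\nu_0t+o(t)}$.
Under~\eqref{eq:log} they are $O(e^{-\nu_0t})$. The bounds do not depend on
the solution (Theorem~\ref{th:dec}).

\item {\bf No rate larger than $\nu_0$ is possible}, even for $L^2$ data and
without sign conditions. For data with an atom at a minimum point of $\nu$,
condition~\eqref{eq:log} is necessary for the bound $O(e^{-\nu_0t})$
(Theorem~\ref{th:opt}).

\item All solutions {\bf converge to $M$ exponentially fast} in total
variation, with uniform constants (Theorem~\ref{th:cv}). This removes the
restrictions on $N$, $\gamma$ and $b$ in~\cite{LM2}, and those on $b$ and on
the datum in~\cite{AGT}.
\end{itemize}
In one respect we obtain less than~\cite{MV}. Theorem~\ref{th:cv} is proved
by compactness, so our constants are not explicit in general. The passage
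from that theorem to the decomposition is constructive. The constants can
therefore be computed whenever a constructive convergence estimate is
available, as it is for hard spheres~\cite{Mo,LM2}.

The method of~\cite{MV} restarts the flow each time some regularity has been
gained, and each restart costs a part of the rate. We replace the equation
by a system for a regular part and a rough part, a device used near
equilibrium in~\cite{GMM,BG}. The new point is that the system can be made
to preserve positivity. To this end we approximate the linearized gain
operator from below, and the loss operator from above, by operators with
smooth kernels. The regular part then absorbs almost all the products of
collisions between the two parts, so the rough part decays essentially at
the collision frequency.
\medskip

Section~\ref{sec:prelim} collects elementary estimates, and
section~\ref{sec:gain} contains two smoothing properties of the gain
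operator. Convergence to equilibrium is proved in section~\ref{sec:cv}, the
decomposition theorem in section~\ref{sec:dec}, and its optimality in
section~\ref{sec:opt}. The classical tools that we need are stated in an
appendix.

\section{Basic estimates on the collision operator}\label{sec:prelim}

Let $\M_k$ be the Banach space of signed measures with finite norm
\[
\|F\|_k=\int\jap v^k\,d|F|(v).
\]
Its closed subspace of absolutely continuous measures is identified with
$L^1_k$. For integer $s$ we set
$\|f\|_{H^s_k}^2=\sum_{|\alpha|\le s}\|\jap v^k\partial^\alpha f\|_{L^2}^2$.
Unless otherwise stated, constants depend only on $N$, $B$ and their
indices.

By a \emph{solution} we mean a nonnegative
$F\in C([0,\infty);\M_2)\cap C^1([0,\infty);\M_0)$ which
satisfies~\eqref{eq:B} and~\eqref{eq:norm}, and whose moments are all
locally bounded on $(0,\infty)$. This includes the solutions
of~\cite{MW,MV,LM1}. By interpolation and~\eqref{eq:bil} below, a solution
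belongs to $C^1((0,\infty);\M_k)$ for every $k$.

\subsection{The gain and loss operators}

For an interval $I\subset[0,\pi]$, define $Q^+_I(G,F)$ by
\[
\int\varphi\,dQ^+_I(G,F)=\iint\Bigl(\int_{\{\theta\in I\}}
B\,\varphi(v')\,d\sigma\Bigr)dG(v_*)\,dF(v).
\]
Put $Q^+=Q^+_{[0,\pi]}$ and $LF=\Phi(|\cdot|)*F$. Then
$Q(F,F)=Q^+(F,F)-F\,LF$ and $Q^+(M,M)=\nu M$. Since $b$ is even,
\begin{equation}\label{eq:sym}
Q^+_I(G,F)=Q^+_{\pi-I}(F,G),
\end{equation}
and in particular $Q^+$ is symmetric. Both $|v-v_*|$ and $\jap{v'}$ are at
most $\jap v\jap{v_*}$, so
\begin{equation}\label{eq:bil}
\|Q^+_I(G,F)\|_k\le C_\Phi\,\beta(I)\|G\|_{k+\gamma}\|F\|_{k+\gamma},
\qquad|LF|\le C_\Phi\|F\|_\gamma\jap v^\gamma .
\end{equation}
By~\eqref{eq:Phi}, $LF$ is $a$-H\"older continuous on each ball, with a
constant controlled by $\|F\|_\gamma$. Translation invariance gives the
Leibniz rule
$\partial_iQ^+(g,f)=Q^+(\partial_ig,f)+Q^+(g,\partial_if)$.

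We shall use the following form of Carleman's representation~\cite{Ca}. For
$x\in\R^N$, let $\pi_x$ be the uniform probability measure on
$\{y:\ y\perp x,\ |y|=|x|\}$.

\begin{lemma}\label{lem:carl}
Let $g\in L^1_\gamma$ and $F\in\M_\gamma$. Then $Q^+_I(g,F)$ has the density
$\int q_I[g](v,w)\,dF(w)$, where
\[
q_I[g](v,w)=\int_I\frac{\beta(d\theta)}{\sin^N(\theta/2)}\,
\Phi\Bigl(\frac{|v-w|}{\sin(\theta/2)}\Bigr)
\int g\bigl(v+y\cot(\theta/2)\bigr)\,\pi_{v-w}(dy).
\]
In particular, if $I\subset[\theta_0,\pi]$ with $\theta_0>0$,
\begin{equation}\label{eq:young}
|Q^+_I(g,F)|\le C\theta_0^{-N-\gamma}\beta(I)\,
\|g\|_{L^\infty}\|F\|_\gamma\jap v^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat $g\ge0$ and $F=\delta_w$. Write $v_*=w+\rho e$ and
$\sigma=-e\cos\theta+e'\sin\theta$, where $(e,e')$ is an orthonormal pair.
Put $s=\sin(\theta/2)$, $c=\cos(\theta/2)$, $n=se+ce'$ and $n'=ce-se'$. For
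fixed $\theta$, the map $(e,e')\mapsto(n,n')$ preserves the uniform measure
on orthonormal pairs, and
\[
v'=w+\rho s\,n,\qquad v_*=v'+\rho c\,n'.
\]
The substitution $r=\rho s$ gives the formula, and~\eqref{eq:young} follows.
\end{proof}

Inequalities such as~\eqref{eq:young} are standard; see~\cite{MV,AGT}.

\subsection{Moments and damping}

The estimates of this subsection are variants of those of
Povzner~\cite{Po}; see also~\cite{MW,LM1}. Let $k\ge3$ and
$P_k=\int_{\Sp}b\,(\jap{v'}^k+\jap{v'_*}^k)\,d\sigma$. Since
$|v'-v_*|=|v-v_*|\cos(\theta/2)$ and $|v'_*-v_*|=|v-v_*|\sin(\theta/2)$,
\[
\jap{v'}\le\jap v\cos(\theta/2)+3\jap{v_*},\qquad
\jap{v'_*}\le\jap v\sin(\theta/2)+3\jap{v_*}.
\]
We use this when $|v_*|\le|v|$, and exchange $v$ and $v_*$ otherwise. As
$\int(\cos^k\frac\theta2+\sin^k\frac\theta2)\,d\beta<1$, there is $p_k<1$
such that
\begin{equation}\label{eq:pov0}
P_k\le p_k\bigl(\jap v^k+\jap{v_*}^k\bigr)
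+C_k\bigl(\jap v^{k-1}\jap{v_*}+\jap v\jap{v_*}^{k-1}\bigr).
\end{equation}
After increasing $p_k<1$ slightly, Young's inequality gives
$P_k\le p_k\jap v^k+C_k\jap{v_*}^k$. Hence, for $G,R\ge0$,
\begin{equation}\label{eq:pov}
2\|Q^+(G,R)\|_k\le p_k\|R\,LG\|_k+C_k\|G\|_{k+\gamma}\|R\|_\gamma .
\end{equation}

\begin{lemma}\label{lem:mom}
Every solution satisfies $\|F_t\|_k\le C_{k,\tau}$ for $t\ge\tau>0$ and
$k\ge0$. There is $\kappa>0$ such that $LF_t\ge\kappa\jap v^\gamma$ for
$t\ge1$. Moreover, if $t\ge1$, $k\ge3$, $A\ge0$, and $G$ is either $F_t$ or
$(F_t+M)/2$, then for all $0\le R\in\M_{k+\gamma}$,
\begin{equation}\label{eq:damp}
2\|Q^+(G,R)\|_k-\|R\,LG\|_k+A\|R\|_\gamma
\le-(\nu_0+1)\|R\|_k+C_{k,A}\|R\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_k=\|F_t\|_k$ and $k\ge3$. By~\eqref{eq:Phi} and~\eqref{eq:norm},
$LF_t\ge c\jap v^\gamma-C$. By H\"older's inequality,
$y_{k-1}y_{1+\gamma}\le y_{k-1+\gamma}y_1$. Thus~\eqref{eq:pov0} gives
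\[
y_k'\le-c_ky_{k+\gamma}+C_k(y_k+y_{k-1+\gamma})
\le C_k'-\tfrac12c_k\,y_k^{1+\gamma/k},
\]
which implies the moment bound. The lower bound on $LF_t$ follows from the
bound on $y_4$ and
\[
\jap v^2\le\int|v-v_*|^2dF_t(v_*)\le
\Bigl(\int|v-v_*|^\gamma dF_t\Bigr)^{\frac2{4-\gamma}}
\Bigl(\int|v-v_*|^4dF_t\Bigr)^{\frac{2-\gamma}{4-\gamma}}.
\]
Both bounds apply to the solution $M$ as well. By~\eqref{eq:pov}, the left
side of~\eqref{eq:damp} is then at most
$-(1-p_k)\kappa\|R\|_{k+\gamma}+(C_k+A)\|R\|_\gamma$, which gives the claim.
\end{proof}

We record two more facts. If $h$ is $C^1$ in time with values in $\M_k$, and
$\partial_th+\ell h=S$ in $\M_k$ with $\ell\ge0$, then for almost every $t$,
\begin{equation}\label{eq:kato}
\frac d{dt}\|h\|_k\le-\|\ell h\|_k+\|S\|_k .
\end{equation}
To see this, take norms in
$h_{t-\delta}=(1+\delta\ell)h_t-\delta S+o(\delta)$. Finally, with
$E_{s,t}=\exp(-\int_s^tLF_r\,dr)$, every solution satisfies Duhamel's
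formula
\begin{equation}\label{eq:duh}
F_t=E_{s,t}F_s+\int_s^tE_{r,t}\,Q^+(F_r,F_r)\,dr .
\end{equation}

\section{Smoothing properties of the gain operator}\label{sec:gain}

\subsection{Compactness after two collisions}

The regularizing effect of iterated gain terms was used
in~\cite{MW,Ab,LM2}. The version below is only qualitative, but it holds in
every dimension and for every integrable $b$.

\begin{proposition}\label{prop:two}
Let $\psi$ be bounded and continuous on $\R^N$, and set
\[
\cT(F,G,W)=Q^+\bigl(W,\psi\,Q^+(G,F)\bigr).
\]
Let $F^n,G^n,W^n$ be probability measures, bounded in $\M_5$, which converge
narrowly to $F,G,W$. Then $\cT(F^n,G^n,W^n)\to\cT(F,G,W)$ in $L^1$.
\end{proposition}

\begin{proof}
For $x=(v,v_*,w)$ put $\cT(x)=\cT(\delta_v,\delta_{v_*},\delta_w)$.
By~\eqref{eq:bil},
$\|\cT(x)\|_0\le C_\psi(\jap v\jap{v_*}\jap w)^4$. We claim that
$x\mapsto\cT(x)$ is continuous from $\R^{3N}$ to $L^1$. This is enough.
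Indeed, $\cT(F^n,G^n,W^n)$ is the integral of $\cT(x)$ against
$F^n\otimes G^n\otimes W^n$. Large values of $x$ contribute uniformly
little, and on a compact set $\cT(x)$ is a uniform limit of finite sums
$\sum_j\varphi_j(x)\cT(x_j)$ with continuous $\varphi_j$.

To prove the claim we may assume $b$ continuous, because an approximation of
$b$ in $L^1(\Sp)$ yields a locally uniform approximation of $\cT(x)$ in
$\M_0$. Locally $\|\cT(x)\|_0\le C|v-v_*|^\gamma$, which settles the points
where $v=v_*$. Fix then a point $x_0$ where $v\ne v_*$. For $x$ near $x_0$,
$\cT(x)$ is the image of a measure
$J_x(\sigma,\tilde\sigma)\,d\sigma\,d\tilde\sigma$ on $\Sp\times\Sp$ under
\[
\Psi_x(\sigma,\tilde\sigma)=\frac{v'+w}2+\frac{|v'-w|}2\tilde\sigma,
\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma .
\]
The weight $J$ is continuous in $(x,\sigma,\tilde\sigma)$, since $\Phi(0)=0$.

Suppose $v'\neq w$, which excludes at most one $\sigma$, and let
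$n=(v'-w)/|v'-w|$. The derivatives of $\Psi_x$ in $\tilde\sigma$ span
$\tilde\sigma^\perp$. A variation of $\sigma$ moves $v'$ by an arbitrary
vector $e\perp\sigma$, and moves $\Psi_x$ by a vector whose component along
$\tilde\sigma$ is $e\cdot(\tilde\sigma+n)/2$. So $\Psi_x$ is a submersion
unless $\tilde\sigma\in-n+\R\sigma$, and this excludes at most two values of
$\tilde\sigma$. Hence $\Psi_{x_0}$ is a submersion on an open set of full
measure.

Up to an error which is arbitrarily small, uniformly for $x$ near $x_0$, we
may now replace $J_x$ by a finite sum of terms $\zeta J_x$, where $\zeta$ is
continuous and supported in a small piece of this open set. On such a piece,
$\Psi_x$ together with $N-2$ fixed coordinate functions forms a chart which
depends smoothly on $x$ near $x_0$. Changing variables, we see that the
image of $\zeta J_x$ has a density which is jointly continuous in $x$ and in
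the velocity, with support in a fixed compact set. This proves the claim.
\end{proof}

\subsection{One-sided approximation by smooth kernels}

We write
\[
Kh=2Q^+(M,h),\qquad\omega(\var)=m(\var)+\var .
\]
Below, $\Theta_\delta$ is a standard nonnegative mollifier supported in the
ball of radius $\delta$, in $\R^N$ or in $\R^{2N}$.

\begin{proposition}\label{prop:minor}
For $\var\in(0,1]$ and $\eta\in[0,1]$ there is an operator
$K_{\var,\eta}h=\int\mathsf k_{\var,\eta}(\cdot,w)\,dh(w)$ with the
following properties.
\begin{itemize}
\item[(i)] The kernel is smooth, is supported in $\{|v|,|w|\le3/\var\}$, and
depends continuously on $\eta$ in every $C^s$. For each multi-index $\alpha$
in $(v,w)$,
$|\partial^\alpha\mathsf k_{\var,\eta}|\le C_\alpha\var^{-A_\alpha}$.
\item[(ii)] For $R\ge0$, we have
$0\le K_{\var,\eta}R\le2Q^+_{[\var,\pi]}\bigl((M-\eta)_+,R\bigr)$.
\item[(iii)] For $h\in\M_3$, we have
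$\|(K-K_{\var,\eta})h\|_0\le C\bigl(\omega(\var)+\sqrt\eta\bigr)\|h\|_3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $q=2q_{[\var,\pi]}[(M-\eta)_+]$. Given $x,\tilde x\ne0$, rotate in a
plane containing these two vectors and then dilate, so as to send $x$ to
$\tilde x$. The resulting map sends $\pi_x$ to $\pi_{\tilde x}$, and it
moves each vector of length $|x|$ by at most $|x-\tilde x|$. As
$(M-\eta)_+$ is Lipschitz uniformly in $\eta$, the inner integral in
Lemma~\ref{lem:carl} is Lipschitz in $(v,w)$, with constant $C/\var$ when
$\theta\ge\var$. Together with~\eqref{eq:Phi}, this shows that the
$C^{0,a}$ norm of $q$ on $\{|v|,|w|\le3/\var\}$ is at most $C\var^{-A}$ for
some $A$.

Choose $\delta=c\,\var^{(A+N+1)/a}\le1$, so that on this set $q$ varies by at
most $\var^{N+1}$ over distances at most $\delta$. Define
\[
\mathsf k_{\var,\eta}=\Theta_\delta*
\bigl[(q-\var^{N+1})_+\,1_{\{|v|,|w|\le2/\var\}}\bigr].
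\]
Then (i) holds, and $0\le\mathsf k_{\var,\eta}\le q$, which is (ii).

It suffices to check (iii) for $h=\delta_w$. We have
$q-\mathsf k_{\var,\eta}\le2\var^{N+1}$ on $\{|v|,|w|\le1/\var\}$, so
\[
\int(q-\mathsf k_{\var,\eta})\,dv\le
C\var+\var\int\bigl(\jap v+\jap w\bigr)q\,dv\le C\var\jap w^{1+\gamma}.
\]
Finally,~\eqref{eq:bil} and $\min(M,\eta)\le\sqrt{\eta M}$ give
$\|K\delta_w-q(\cdot,w)\|_0\le C(m(\var)+\sqrt\eta)\jap w^\gamma$.
\end{proof}

The loss operator is approximated from the other side. For $\var\in(0,1]$,
let
\[
\Phi_\var=\Theta_{\var^{1/a}}*\Phi(|\cdot|)+C_\Phi\var\jap\cdot^\gamma,
\qquad L_\var h=\Phi_\var*h .
\]
By~\eqref{eq:Phi},
\begin{equation}\label{eq:major}
0\le\Phi_\var(z)-\Phi(|z|)\le2C_\Phi\var\jap z^\gamma,\qquad
|\partial^\alpha\Phi_\var(z)|\le C_\alpha\var^{-|\alpha|/a}\jap z^\gamma .
\end{equation}

\section{Uniform convergence to equilibrium}\label{sec:cv}

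\subsection{Main result}

For $\phi$ of polynomial growth, write
$\Delta\phi=\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)$ and
$\Lambda\phi=\iint B\,\Delta\phi\,M(v_*)\,d\sigma\,dv_*$. The operator
$\Lambda$ is symmetric in $L^2(M)$, and
\begin{equation}\label{eq:dir}
-\int\bar\phi\,\Lambda\phi\,M\,dv
=\frac14\iiint B\,|\Delta\phi|^2M(v)M(v_*)\,d\sigma\,dv_*\,dv .
\end{equation}
The spectral gap $\lambda_1$ is the infimum of this form over the unit
vectors of $L^2(M)$ orthogonal to $1,v_1,\dots,v_N,|v|^2$.

\begin{theorem}\label{th:cv}
There is $\lambda>0$, depending only on $N$ and $B$, such that every
solution satisfies
\[
\|F_t-M\|_k\le C_{k,\tau,\lambda}\,e^{-\lambda t}
\qquad(k\ge0,\ t\ge\tau>0).
\]
One may take for $\lambda$ any number in $(0,\nu_0)$ which does not exceed
$\lambda_1$.
\end{theorem}

As in~\cite{Ar,Mo}, we first bring the solution close to $M$ and then
linearize. The entropy may be infinite at all times, so the $H$ theorem will
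be applied to limits of solutions.

\subsection{Eternal solutions}

A family $(F_t)_{t\in\R}$ is an \emph{eternal solution} if
$(F_{s+t})_{t\ge0}$ is a solution for every $s\in\R$. The bounds of
Lemma~\ref{lem:mom} then hold at all times.

\begin{lemma}\label{lem:cpt}
Let $F^n$ be solutions and let $t_n\to\infty$. There are a subsequence and
an eternal solution $f$, with values in $L^1$, such that
$F^n_{t_n+t}\to f_t$ in $\M_k$ for all $t\in\R$ and $k\ge0$.
\end{lemma}

\begin{proof}
Write $F^n_t$ for $F^n_{t_n+t}$. On each bounded time interval and for large
$n$, these maps are uniformly bounded and uniformly Lipschitz in every
$\M_k$. By Ascoli's theorem, a subsequence converges narrowly for every $t$,
say to $f_t$. Then $LF^n_t$ and $E^n_{s,t}$ converge locally uniformly in
$v$. Let $E_{s,t}$ be the limit of the latter.

Fix $t$ and $S>0$, and put $u=t-S$. Using~\eqref{eq:duh} twice,
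\begin{align*}
F^n_t={}&E^n_{u,t}F^n_u
+\int_u^tE^n_{s,t}\,Q^+\bigl(F^n_s,E^n_{u,s}F^n_u\bigr)\,ds\\
&+\int_u^t\!\int_u^sE^n_{s,t}\,
Q^+\bigl(F^n_s,E^n_{r,s}Q^+(F^n_r,F^n_r)\bigr)\,dr\,ds .
\end{align*}
For large $n$, the first two terms have mass at most $C(1+S)e^{-\kappa S}$.
In the last integrand, the moment bounds allow us to replace $E^n$ by $E$
with an error that tends to zero in $\M_0$. By Proposition~\ref{prop:two}
and dominated convergence, the double integral therefore converges in $L^1$.

Since $S$ is arbitrary, $F^n_t$ is a Cauchy sequence in $\M_0$ and its limit
lies in $L^1$. Interpolation gives convergence in every $\M_k$, so we can
pass to the limit in the time-integrated form of~\eqref{eq:B}.
\end{proof}

The next result was proved in~\cite{LM2} under the assumptions recalled in
the introduction, as a consequence of convergence to equilibrium. Here we
argue in the opposite direction.

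\begin{proposition}\label{prop:eternal}
The only eternal solution is $M$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of all values of all eternal solutions. By
Lemma~\ref{lem:cpt}, applied to time translates, $\mathcal E$ is a compact
subset of $L^1_k$ for every $k$.

\Step{Step 1: The set $\mathcal E$ is bounded in $L^\infty$}

We separate the grazing angles, as in the $L^\infty$ theory of~\cite{AGT}.
Let $I=[\var,\pi-\var]$ and $J=(\pi-\var,\pi]$, with $\var<\pi/2$. For an
eternal solution $f$ and levels $0<A_0<A$, put
\[
g_0=\min(f,A_0),\quad r_0=(f-A_0)_+,\quad r=(f-A)_+,\quad g_1=r_0-r .
\]
By~\eqref{eq:sym}, $Q^+_I$ is symmetric and
$Q^+(f,f)=Q^+_I(f,f)+2Q^+_J(f,f)$. Hence
\[
Q^+(f,f)\le2Q^+_J(g_0+g_1,f)+2Q^+_I(g_0,f)+2Q^+_I(g_1,r_0)+W,
\]
where $W=2Q^+_J(r,f)+Q^+_I(r,r)$. By~\eqref{eq:young} and~\eqref{eq:bil},
\begin{gather*}
Q^+(f,f)\le\bigl[Cm(\var)A+C_\var A_0+C_\var A\|r_0\|_\gamma\bigr]
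\jap v^\gamma+W,\\
\|W\|_0\le C\bigl(m(\var)+\|r_0\|_\gamma\bigr)\|r\|_\gamma .
\end{gather*}
By compactness, $\|r_0\|_\gamma\to0$ uniformly on $\mathcal E$ as
$A_0\to\infty$. Choose $\var$, then $A_0$, then $A$, so that the square
bracket is at most $\kappa A$ and $\|W\|_0\le\frac\kappa2\|r\|_\gamma$. On
$\{f>A\}$ we have $f\,Lf\ge\kappa(A+r)\jap v^\gamma$. Therefore
\[
\frac d{dt}\|r\|_0=\int_{\{f>A\}}Q(f,f)\,dv
\le\|W\|_0-\kappa\|r\|_\gamma\le-\frac\kappa2\|r\|_0 .
\]
Since $\|r\|_0\le1$ on the whole real line, $r=0$.

\Step{Step 2: The entropy inequality}

The function $x\log x$ is $\frac12$-H\"older on bounded intervals. With the
moment bounds, this shows that $H(f)=\int f\log f$ is continuous on
$\mathcal E$.

Let $f$ be an eternal solution and $g=f+\delta M$, with $0<\delta<1/2$. Then
$|\log g|\le C|\log\delta|\jap v^2$, and $\partial_tg=Q(g,g)+O(\delta)$ in
$L^1_2$. The usual computation of $dH(g)/dt$ is thus legitimate, with an
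error $O(\delta|\log\delta|)$. We use
$(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ and let $\delta\to0$. Fatou's lemma
gives, for $s<t$,
\[
H(f_t)+\int_s^t\mathcal D(f_r)\,dr\le H(f_s),
\]
where
\[
\mathcal D(f)=\iiint B\Bigl(\sqrt{f(v')f(v'_*)}-\sqrt{f(v)f(v_*)}\Bigr)^2
d\sigma\,dv_*\,dv .
\]

\Step{Step 3: Conclusion}

Take an eternal solution such that $f_0$ maximizes $H$ on $\mathcal E$. By
Step~2, $H(f_t)=H(f_0)$ and $\mathcal D(f_t)=0$ for almost every $t<0$. For
these $t$, Lemma~\ref{lem:inv} gives $f_t=M$. So
$\max_{\mathcal E}H=H(M)$. But $M$ is the unique minimizer of $H$
under~\eqref{eq:norm}, and thus $\mathcal E=\{M\}$.
\end{proof}

\subsection{The exponential rate}

Let $\cL h=Kh-\nu h-M\,Lh$, acting in the complexification of $\M_3$ with
domain $\M_{3+\gamma}$. We split it into a dissipative part and a compact
part, in the spirit of~\cite{Ar,Mo,GMM}.

\begin{lemma}\label{lem:lin}
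The operator $\cL$ generates a strongly continuous semigroup. There is
$\lambda\in(0,\nu_0)$ such that
$\|e^{t\cL}h\|_3\le C_\lambda e^{-\lambda t}\|h\|_3$ for all $h$ with zero
mass, momentum and energy. Any $\lambda\in(0,\nu_0)$ with
$\lambda\le\lambda_1$ has this property.
\end{lemma}

\begin{proof}
By~\eqref{eq:pov}, there are $p<1$ and $\rho>0$ such that
\[
\|K\delta_w\|_3\le p\,(\nu(w)-\nu_0)\jap w^3\qquad(|w|>\rho).
\]
So $Ph=K(1_{\{|w|>\rho\}}h)$ satisfies
$\int_0^\infty e^{\nu_0t}\|P(e^{-\nu t}h)\|_3\,dt\le p\|h\|_3$.

The remaining part $\mathcal Ah=K(1_{\{|w|\le\rho\}}h)-M\,Lh$ is compact on
$\M_3$. For $M\,Lh$ this follows from Ascoli's theorem. For the first term,
Proposition~\ref{prop:minor} shows that
$(K-K_{\var,0})1_{\{|w|\le\rho\}}$ tends to zero in norm from $\M_3$ to
$\M_0$, and stays bounded from $\M_3$ to $\M_6$. It therefore tends to zero
in norm on $\M_3$, and $K_{\var,0}$ is compact.

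Fix $\lambda\in(0,\nu_0)$ and apply Proposition~\ref{prop:sg} to
$\cL=-\nu+P+\mathcal A$. It gives a spectral projector $\Pi$ of finite rank,
with $\|e^{t\cL}(1-\Pi)\|\le C_\lambda e^{-\lambda t}$. Let $Y$ be the range
of $\Pi^*$. The restriction of $\xi\in Y$ to $L^1_3$ is given by a function
$\phi=O(\jap v^3)$, and the restriction of $\cL^*\xi$ is then given by
$\Lambda\phi$.

The map $\xi\mapsto\phi$ is injective on $Y$. Otherwise its kernel, which is
invariant under $\cL^*$, contains some $\xi\ne0$ with $\cL^*\xi=z\xi$ and
$\operatorname{Re}z\ge-\lambda$. By Lemma~\ref{lem:carl}, $\cL+\nu$ takes
its values in $L^1_3$. Hence $\xi((\nu+z)h)=0$ for all $h\in\M_{3+\gamma}$.
As $\operatorname{Re}z>-\nu_0$, this forces $\xi=0$, a contradiction.

Thus $\cL^*|_Y$ is conjugate to the restriction of the symmetric operator
$\Lambda$ to a finite-dimensional subspace of $L^2(M)$. So it is
diagonalizable, with real nonpositive eigenvalues. By~\eqref{eq:dir} and
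Lemma~\ref{lem:inv}, its kernel is spanned by the mass, momentum and energy
functionals. Its other eigenvalues are negative, finite in number, and at
most $-\lambda_1$. The estimate follows, after decreasing $\lambda$ if
$\lambda>\lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cv}]
Let $h=F-M$. By Lemma~\ref{lem:cpt} and Proposition~\ref{prop:eternal},
$\|h_t\|_3\to0$ as $t\to\infty$, uniformly over all solutions. We have
$\partial_th=\cL h+Q(h,h)$, and both $h$ and $Q(h,h)$ have zero mass,
momentum and energy. For $t\ge1$,
\[
\|Q(h,h)\|_3\le C\|h\|_5^2\le C\|h\|_3^{3/2}\|h\|_{11}^{1/2}
\le C\|h\|_3^{3/2}.
\]
Take $\lambda$ as in Lemma~\ref{lem:lin}. For $t\ge t_1\ge1$, the continuous
function $y(t)=\sup_{t_1\le s\le t}e^{\lambda(s-t_1)}\|h_s\|_3$ satisfies
\[
y(t)\le C_\lambda\|h_{t_1}\|_3+C_\lambda\,y(t)^{3/2}.
\]
For a large $t_1$, independent of the solution, this forces
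$y\le2C_\lambda\|h_{t_1}\|_3$. With Lemma~\ref{lem:mom} on $[\tau,t_1]$, the
theorem follows for $k\le3$.

For $k>3$, put $G=(F+M)/2$, so that
$\partial_th+h\,LG=2Q^+(G,h)-G\,Lh$. By~\eqref{eq:kato}
and~\eqref{eq:damp},
$\frac d{dt}\|h\|_k\le-(\nu_0+1)\|h\|_k+C_k\|h\|_0$ for $t\ge1$, and we
integrate this inequality.
\end{proof}

\section{The optimal decomposition theorem}\label{sec:dec}

\subsection{Main result}

\begin{theorem}\label{th:dec}
Let $N\ge2$, let $b$ be integrable, and let $\Phi$ satisfy~\eqref{eq:Phi}.
There is a function $\varrho(t)=o(t)$, depending only on $N$ and $B$, with
the following property. Every solution can be written, for $t>0$, as
\[
F_t=f^S_t+F^R_t,\qquad0\le f^S_t\in C^\infty_c(\R^N),\qquad F^R_t\ge0,
\]
where, for all $s\in\mathbb N$, $k\ge0$ and $\tau>0$,
\[
\sup_{t>0}\|f^S_t\|_{H^s_k}\le C_{s,k},\qquad\qquad
\|F^R_t\|_k\le C_{k,\tau}\,e^{-\nu_0t+\varrho(t)}\quad(t\ge\tau).
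\]
If~\eqref{eq:log} holds, one can take $\varrho=0$. The constants do not
depend on the solution.
\end{theorem}

\Remarks 1. All the kernels of~\cite[Theorem~5.5]{MV}
satisfy~\eqref{eq:log}. For hard spheres in dimension three, normalized by
$\Phi(r)=r$, the remainder is $O(e^{-\sqrt{8/\pi}\,t})$.
\smallskip

2. As in~\cite{MV}, the functions $f^S_t$ for different $t$ come from
different auxiliary flows. No regularity in $t$ is claimed.
\medskip

From now on we fix $\mu\in(0,\nu_0/8]$ such that all solutions satisfy
\begin{equation}\label{eq:mu}
\|F_t-M\|_3\le Ce^{-4\mu t}\qquad(t\ge1).
\end{equation}
Nothing else from section~\ref{sec:cv} will be used.

\subsection{A pointwise lower bound}

A solution need not approach $M$ pointwise from above. The next lemma shows
that it does so from below.

\begin{lemma}\label{lem:low}
Let $\zeta_t=Ze^{-ct}$, with $Z>0$ and $0<c\le\nu_0/2$, and let
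$0\le\chi\le1$ be a function of $v$. Let $G\in C^1([t_0,t_1];\M_\gamma)$ be
nonnegative, with $G_{t_0}\ge M-\zeta_{t_0}$. Assume that on $[t_0,t_1]$,
\[
\partial_tG+(1+\zeta_t)\nu G\ge\chi Q^+(G,G),\qquad
\|G_t-M\|_\gamma\le\zeta_t,\qquad(1-\chi)M\le\zeta_t .
\]
Then $G_t\ge M-C\zeta_t$ on $[t_0,t_1]$, where $C$ depends only on $N$ and
$B$.
\end{lemma}

\begin{proof}
The measure $d_t=(M-G_t)_+$ is a function. It satisfies $0\le d_t\le M$ and
$\|d_t\|_\gamma\le\zeta_t$. Since $G\ge M-d\ge0$,
\[
Q^+(G,G)\ge\nu M-2Q^+(M,d).
\]
Recall that $\nu\ge\kappa\jap v^\gamma$. By~\eqref{eq:sym}
and~\eqref{eq:young}, for a small fixed $\theta_0$,
\[
2Q^+(M,d)=2Q^+_{[\theta_0,\pi]}(M,d)+2Q^+_{(\pi-\theta_0,\pi]}(d,M)
\le\nu\bigl(C\zeta_t+\tfrac14\|d_t\|_{L^\infty}\bigr).
\]
Let $Y=\sup_{[t_0,t_1]}e^{ct}\|d_t\|_{L^\infty}$, which is finite. We obtain
\[
\partial_t(M-G)+(1+\zeta_t)\nu\,(M-G)\le\nu\,(CZ+Y/4)\,e^{-ct}.
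\]
Integrate this, using
$\int_{t_0}^t\nu e^{-\nu(t-s)}e^{-cs}\,ds\le2e^{-ct}$. The result is
$Y\le Z+2CZ+Y/2$, which proves the lemma.
\end{proof}

By~\eqref{eq:mu} and~\eqref{eq:bil}, the lemma applies to $G=F$, with
$\chi=1$, $t_0=1$, $c=4\mu$ and $Z$ large. Hence
\begin{equation}\label{eq:Flow}
F_t\ge\bigl(M-C_*e^{-4\mu t}\bigr)_+\qquad(t\ge1).
\end{equation}

\subsection{A splitting which preserves positivity}

Let $t_0\ge1$ be a time to be fixed below, and let
$\delta=C_*e^{-4\mu t_0}$. Composing $M$ with a smooth function of one
variable, choose $g_{t_0}\in C^\infty_c$ with
$(M-2\delta)_+\le g_{t_0}\le(M-\delta)_+$. This function does not depend on
the solution. By~\eqref{eq:Flow},~\eqref{eq:mu} and
$M-g_{t_0}\le\sqrt{2\delta M}$,
\begin{equation}\label{eq:init}
0\le g_{t_0}\le F_{t_0},\qquad\|F_{t_0}-g_{t_0}\|_3\le Ce^{-2\mu t_0}.
\end{equation}

Let $T>t_0$ and $\var\in(0,1]$. Put
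\[
\eta_t=e^{-\mu t},\qquad K_t=K_{\var,\eta_t},\qquad
\chi(v)=\chi_1(e^{-2\nu_0T}v),
\]
where $\chi_1\in C^\infty_c(\R^N;[0,1])$ is fixed and equals one on the unit
ball. The derivatives of $\chi$ are bounded uniformly in $T$, and
$1-\chi\le e^{-2\nu_0T}\jap v$. On $[t_0,T]$ we solve, starting from
$g_{t_0}$,
\begin{equation}\label{eq:g}
\partial_tg+\ell g=\chi Q^+(g,g)+K_tR,\qquad
R=F-g,\qquad\ell=Lg+L_\var R .
\end{equation}
Note that $\ell=LF+(L_\var-L)R$. Subtracting~\eqref{eq:g}
from~\eqref{eq:B} gives
\begin{equation}\label{eq:R}
\begin{split}
\partial_tR+R\,LF={}&Q^+(R,R)+\bigl[2Q^+(g,R)-K_tR\bigr]\\
&+g\,(L_\var-L)R+(1-\chi)Q^+(g,g).
\end{split}
\end{equation}

\begin{proposition}\label{prop:split}
There are $t_0\ge1$ and $\var_0,C_1>0$ such that the following holds for
every solution $F$, every $T>t_0$ and every $\var\le\var_0$.
Equation~\eqref{eq:g} has a solution on $[t_0,T]$ with values in
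$C^\infty_c$, and for all $k\ge0$ and all $\alpha$,
\begin{gather}
(M-\eta_t)_+\le g_t\le F_t,\label{eq:p1}\\
\|R_t\|_k\le C_k\,e^{-(\nu_0-C_1\omega(\var))t},\label{eq:p2}\\
\|\partial^\alpha g_t\|_k\le
C_{\alpha,k}\bigl(1+\var^{-A_{\alpha,k}}e^{-\mu t}\bigr).\label{eq:p3}
\end{gather}
The constants are independent of $F$, $T$ and $\var$.
\end{proposition}

\begin{proof}
Let $\mathbb B$ be a closed ball containing $\{|v|\le3/\var\}$ and the
supports of $\chi$ and $g_{t_0}$. For an integer $s>N$, let
$X_s\subset C^0$ be the space of functions in $W^{s,1}(\R^N)$ supported in
$\mathbb B$. By the Leibniz rule,~\eqref{eq:g} is a differential equation in
$X_s$ whose right side is a polynomial of degree two in $g$, with
coefficients continuous in time. So it has a unique maximal solution.

In Steps 1--3 we work on a compact interval of existence
$[t_0,t_1]\subset[t_0,T]$ on which
\begin{equation}\label{eq:boot}
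g_t\ge M-\eta_t .
\end{equation}
Until $t_0$ is fixed, the constants in Steps 2 and 3 do not depend on it.

\Step{Step 1: Positivity}

The negative parts $g_-$ and $R_-$ are supported in $\mathbb B$. Let
$n(t)=\|g_-\|_0+\|R_-\|_0$, so that $n(t_0)=0$. On the right sides of the
two evolution equations~\eqref{eq:g} and~\eqref{eq:R}, replace $g$ and $R$
by $g_+$ and $R_+$. Every term becomes nonnegative. For the square bracket
this follows from Proposition~\ref{prop:minor}(ii), because
$g_+\ge(M-\eta_t)_+$. For the next term it follows from~\eqref{eq:major}.

The replacement changes the right sides by at most $C'n(t)$ in $\M_0$, where
$C'$ may depend on all the data. Moreover $LF\ge0$, and $\ell$ is bounded on
$[t_0,t_1]\times\mathbb B$. Duhamel's formula therefore gives
$n(t)\le C''\int_{t_0}^tn$. Hence $n=0$, that is, $0\le g\le F$.

\Step{Step 2: Decay of the remainder}

Let $x_k=\|R_t\|_k$. By Step 1,
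\[
Q^+(R,R)+2Q^+(g,R)\le2Q^+(F,R)=KR+2Q^+(F-M,R).
\]
By~\eqref{eq:major} and the moment bounds,
\[
\|g\,(L_\var-L)R\|_k\le C_k\var\,x_\gamma,\qquad
\|(1-\chi)Q^+(g,g)\|_k\le C_ke^{-2\nu_0t}.
\]
Also $LF\ge\nu_0-Ce^{-4\mu t}\jap v^\gamma$. We integrate~\eqref{eq:R} in
$v$ and use Proposition~\ref{prop:minor}(iii):
\[
x_0'\le-\nu_0x_0+C\bigl(\omega(\var)+e^{-\mu t/2}\bigr)x_3+Ce^{-2\nu_0t}.
\]
For $k\ge3$ we discard the term $-K_tR$ and use~\eqref{eq:damp}:
\[
x_k'\le-(\nu_0+1)x_k+C_kx_0+C_ke^{-2\nu_0t}.
\]
Since $e^{-\mu t/2}$ is integrable, Lemma~\ref{lem:ode} gives, for $k\ge3$,
\begin{equation}\label{eq:xk}
x_k(t)\le C_k\,e^{-(\nu_0-C_1\omega(\var))(t-t_0)}
\bigl(x_k(t_0)+e^{-2\nu_0t_0}\bigr),
\end{equation}
with $C_1$ independent of $k$. Fix $\var_0\le1$ such that
$C_1\omega(\var_0)\le\nu_0/2$. Then~\eqref{eq:init} and~\eqref{eq:mu} imply
\begin{equation}\label{eq:close}
\|R_t\|_3+\|g_t-M\|_3\le Ce^{-2\mu t}.
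\end{equation}

\Step{Step 3: Persistence of the lower bound}

By~\eqref{eq:close}, $\ell\le(1+Ce^{-2\mu t})\nu$. As $K_tR\ge0$,
Lemma~\ref{lem:low} applies to $G=g$, with $c=2\mu$ and with $Z$ independent
of $t_0$. It gives $g_t\ge M-C_2e^{-2\mu t}$, where we may take
$C_2\ge2C_*$.

We now fix $t_0$ so that $C_2e^{-\mu t_0}\le1/2$. Then $g_t\ge M-\eta_t/2$
holds at $t_0$, and on every interval $[t_0,t_1]$ on which~\eqref{eq:boot}
holds. Since $t\mapsto g_t$ is continuous in $L^\infty$,~\eqref{eq:boot}
holds on the whole interval of existence. Hence so do~\eqref{eq:p1},
\eqref{eq:close} and, by~\eqref{eq:xk}, estimate~\eqref{eq:p2}.

\Step{Step 4: Derivatives}

Call a function of time \emph{tame} if it is bounded by
$C(1+\var^{-A}e^{-\mu t})$, with $C$ and $A$ independent of $F$, $T$ and
$\var$. Sums and products of tame functions are tame. If $p$ is tame, so is
$\int_{t_0}^te^{-\nu_0(t-r)/2}p(r)\,dr$.

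We show by induction on $|\alpha|\le s$ that $\|\partial^\alpha g\|_k$ is
tame for all $k$. For $\alpha=0$ this follows from $0\le g\le F$. Let
$|\alpha|\ge1$ and $u=\partial^\alpha g=\partial_iu_1$, where $u_1$ is a
derivative of $g$ of order $|\alpha|-1$. Differentiating~\eqref{eq:g},
\[
\partial_tu+\ell u=2\chi Q^+(g,u)-g\,Lu+S .
\]
Here $S$ is a linear combination of $\partial^\alpha K_tR$ and of terms
\[
\partial^{\alpha_0}\chi\;Q^+(\partial^{\alpha_1}g,\partial^{\alpha_2}g),
\qquad\partial^{\alpha_1}g\;L\partial^{\alpha_2}g,\qquad
\partial^{\alpha_1}g\;\bigl(\partial^{\alpha_0}\Phi_\var*R\bigr),
\]
with $|\alpha_1|,|\alpha_2|<|\alpha|$. Each $\|S\|_k$ is tame, by the
induction hypothesis, Proposition~\ref{prop:minor}(i) and~\eqref{eq:major}.
Indeed, every new negative power of $\var$ comes with a factor
$\|R_t\|_3\le Ce^{-2\mu t}$.

Let now $x_k=\|u\|_k$. We have $\ell\ge LF$,
$|Q^+(g,u)|\le Q^+(F,|u|)$ and $\|g\,Lu\|_k\le C_kx_\gamma$.
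So~\eqref{eq:kato} and~\eqref{eq:damp} give
\[
x_k'\le-(\nu_0+1)x_k+\Gamma_kx_0+\|S\|_k\qquad(k\ge3),
\]
where $\Gamma_k\ge1$ depends only on $N$, $B$ and $k$.

For $k=0$ we introduce a second parameter $\var_1\in(0,1]$ and write
\begin{align*}
2Q^+(g,u)&=2Q^+(g-M,u)+(K-K_{\var_1,0})u+K_{\var_1,0}\,\partial_iu_1,\\
Lu&=(L-L_{\var_1})u+(\partial_i\Phi_{\var_1})*u_1 .
\end{align*}
In $K_{\var_1,0}\,\partial_iu_1$ we move the derivative onto the kernel.
Using~\eqref{eq:kato} and~\eqref{eq:close}, we find
\[
x_0'\le-\nu_0x_0+C\bigl(\omega(\var_1)+e^{-2\mu t}\bigr)x_3
+C_{\var_1}\|u_1\|_\gamma+\|S\|_0 .
\]
Fix $\var_1$, depending only on $N$ and $B$, so that
$\Gamma_3C\omega(\var_1)\le\nu_0/2$. The source terms are tame and $g_{t_0}$
is a fixed function. Lemma~\ref{lem:ode} now shows that every $x_k$ is tame,
which completes the induction.

In particular $g$ stays bounded in $X_s$, so it exists on all of $[t_0,T]$.
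By uniqueness it does not depend on $s$, and~\eqref{eq:p3} holds for every
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
We let $\var=\var(T)$ depend on the final time. In the general case, take
\[
\var(T)=1/T,\qquad\varrho(T)=C_1T\,\omega(1/T)=o(T).
\]
Under~\eqref{eq:log}, define instead $\var(T)$ by $\omega(\var(T))=1/T$.
This is possible for large $T$, since $\omega$ is continuous, increasing,
and vanishes at $0$. Then $C_1T\omega(\var(T))=C_1$, and
\[
\frac{\log(1/\var(T))}T=\omega(\var(T))\log(1/\var(T))\longrightarrow0 .
\]
In both cases, $\var(T)^{-A}e^{-\mu T}\to0$ for every $A$.

Let $T_0>t_0$ be such that $\var(T)\le\var_0$ for $T\ge T_0$. For such $T$,
put $f^S_T=g_T$ and $F^R_T=R_T$, where $g$ is given by
Proposition~\ref{prop:split}. Both parts are nonnegative by~\eqref{eq:p1},
and~\eqref{eq:p2} is the required decay. By~\eqref{eq:p3}, all the norms
$\|\partial^\alpha f^S_T\|_k$ are bounded uniformly in $T$. Sobolev's
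embedding gives the bounds in $H^s_k$.

For $T<T_0$, take $f^S_T=0$ and $\varrho(T)=0$, and use
Lemma~\ref{lem:mom}.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

Fix $v_0$ such that $\nu(v_0)=\nu_0$, and let $\mathbb B_r$ be the ball of
center $v_0$ and radius $r$. In this section, constants may depend on the
solution and on the family $\phi_t$ below.

\begin{theorem}\label{th:opt}
Let $F$ be a solution. Let $(\phi_t)_{t\ge1}$ be any family of integrable
functions, of arbitrary sign, which is bounded in $H^s$ for every $s$.
\begin{itemize}
\item[(i)] If $F_0(\{v_0\})>0$, then
$\|F_t-\phi_t\|_0\ge c\,e^{-\nu_0t}$ for some $c>0$.
\item[(ii)] If $F_0(\mathbb B_r)\ge r^d$ for some $d\in(0,N)$ and all small
$r$, then $e^{\lambda t}\|F_t-\phi_t\|_0\to\infty$ for every
$\lambda>\nu_0$.
\item[(iii)] If $F_0(\{v_0\})>0$ and $\|F_t-\phi_t\|_0=O(e^{-\nu_0t})$,
then~\eqref{eq:log} holds.
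\end{itemize}
\end{theorem}

\Remarks 1. Part (ii) applies to densities which behave like
$|v-v_0|^{-\delta}$ near $v_0$, with $\delta>0$ arbitrarily small. So
$\nu_0$ is already optimal for data in $L^1_2\cap L^p$, for any given
$p<\infty$.
\smallskip

2. For $\Phi(r)=r^\gamma$, solutions with an atom at $v_0=0$ exist
by~\cite{LM1}. For these kernels, Theorem~\ref{th:dec} therefore holds with
$\varrho=0$ if and only if~\eqref{eq:log} is satisfied.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
By~\eqref{eq:mu} and~\eqref{eq:norm}, $|LF_t-\nu|\le Ce^{-4\mu t}$ on
$\mathbb B_1$ for all $t\ge0$. Also $\nu\le\nu_0+Cr^a$ on $\mathbb B_r$ for
$r\le1$. Hence
\begin{equation}\label{eq:Elow}
E_{s,t}\ge c\,e^{-\nu_0(t-s)}\ \text{ on }\mathbb B_r,
\qquad\text{if }0\le s\le t,\quad r\le1,\quad r^at\le1 .
\end{equation}
By~\eqref{eq:duh}, $F_t(\{v_0\})\ge c\,e^{-\nu_0t}F_0(\{v_0\})$. This proves
(i), since $\phi_t$ has no atom.

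For (ii) and (iii), we compare $\phi_T$ with the smooth part constructed
above. Fix $\delta>0$. For large $T$, put $r=e^{-\delta T}$, and let $g$ and
$R$ be given by Proposition~\ref{prop:split} with $\var=1/T$. Suppose that
$\|F_T-\phi_T\|_0=O(e^{-\nu_0T})$ along a sequence $T\to\infty$. Along this
sequence, the function
\[
\psi_T=\phi_T-g_T=R_T-(F_T-\phi_T)
\]
is bounded in every $C^s$, and $\|\psi_T\|_{L^1}\le e^{-\nu_0T+o(T)}$. By
interpolation,
$\|\psi_T\|_{L^\infty}\le C_s\|\psi_T\|_{L^1}^{s/(s+N)}$ for every $s$. It
follows that
\begin{equation}\label{eq:up}
R_T(\mathbb B_r)\le\|F_T-\phi_T\|_0+e^{-(\nu_0+N\delta)T+o(T)} .
\end{equation}

To bound $R_T$ from below, use~\eqref{eq:p1} and
Proposition~\ref{prop:minor}(ii). As $r<\var$ for large $T$, they show that
the right side of~\eqref{eq:R} is at least $2Q^+_{[0,r]}(g,R)$. Thus
\begin{equation}\label{eq:down}
R_T\ge E_{t_0,T}R_{t_0}+2\int_{t_0}^TE_{t,T}\,Q^+_{[0,r]}(g_t,R_t)\,dt .
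\end{equation}

Assume the hypothesis of (ii). Since $g_{t_0}\le M$, we have
$R_{t_0}(\mathbb B_r)\ge cr^d-Cr^N$. The first term in~\eqref{eq:down} then
gives $R_T(\mathbb B_r)\ge c\,e^{-(\nu_0+d\delta)T}$ for large $T$. If
$\|F_T-\phi_T\|_0=O(e^{-\lambda T})$ along a sequence, with
$\lambda>\nu_0$, this contradicts~\eqref{eq:up} as soon as
$d\delta<\lambda-\nu_0$. This proves (ii).

Assume the hypotheses of (iii). Since $g_t$ has no atom,
$R_t\ge c\,e^{-\nu_0t}\delta_{v_0}$. For large $T$ and $t\in[T/2,T]$,
\eqref{eq:p1} gives $g_t\ge M/2$ on $\mathbb B_1$. A collision of $v_0$ with
$v_*\in\mathbb B_1$ at an angle $\theta\le r$ produces $v'\in\mathbb B_r$.
So~\eqref{eq:Elow} and the second term in~\eqref{eq:down} give
\[
R_T(\mathbb B_r)\ge c\,T\,m(r)\,e^{-\nu_0T}
\]
for large $T$, with $c$ independent of $\delta$. Comparing
with~\eqref{eq:up}, we get $\limsup_{T\to\infty}T\,m(e^{-\delta T})\le C$,
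with $C$ independent of $\delta$. In other words,
\[
\limsup_{r\to0}m(r)\log(1/r)\le C\delta .
\]
Letting $\delta\to0$ gives~\eqref{eq:log}.
\end{proof}

\appendix
\section{Appendix: Collision invariants, semigroups and a comparison lemma}

\subsection*{Collision invariants}

\begin{lemma}\label{lem:inv}
Let $f\ge0$ be bounded and satisfy~\eqref{eq:norm}. If
$f(v')f(v'_*)=f(v)f(v_*)$ almost everywhere on $\{B>0\}$, then $f=M$.
If $\phi$ is measurable, of polynomial growth, and $\Delta\phi=0$ almost
everywhere on $\{B>0\}$, then $\phi$ is a linear combination of
$1,v_1,\dots,v_N,|v|^2$.
\end{lemma}

\begin{proof}
Both statements are classical when the identities hold for almost every
$(v,v_*,\sigma)$; see~\cite{CIP,Vi}. We reduce to that case. For almost
every $V\in\R^N$ and $\rho>0$, the bounded function
\[
U(n)=f(V+\rho n)f(V-\rho n),\quad\text{or}\quad
U(n)=\phi(V+\rho n)+\phi(V-\rho n),
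\]
satisfies $U(n)=\int b(n\cdot\sigma)U(\sigma)\,d\sigma$ almost everywhere on
$\Sp$. By the Funk--Hecke formula, this averaging operator multiplies
spherical harmonics of degree $l$ by $\int G_l(\cos\theta)\,\beta(d\theta)$.
Here $G_l$ is a polynomial of degree $l$ with $|G_l|\le1$ on $[-1,1]$. Since
$\beta$ has no atom, this factor is less than one for $l\ge1$. So $U$ is
constant.
\end{proof}

\subsection*{Perturbation of semigroups}

The following statement combines the Miyadera--Voigt theorem, the invariance
of the essential growth bound under compact perturbations, and the spectral
decomposition of quasi-compact semigroups. See~\cite[Sections III.3, IV.2
and V.3]{EN}.

\begin{proposition}\label{prop:sg}
Let $\mathcal B$ generate a strongly continuous semigroup on a complex
Banach space $X$, with $\|e^{t\mathcal B}\|\le e^{-\nu_0t}$. Let
$P:D(\mathcal B)\to X$ be bounded for the graph norm, and assume that for
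some $p<1$,
\[
\int_0^\infty e^{\nu_0t}\|Pe^{t\mathcal B}h\|\,dt\le p\|h\|
\qquad(h\in D(\mathcal B)).
\]
Then $\mathcal B+P$, with domain $D(\mathcal B)$, generates a strongly
continuous semigroup of norm at most $(1-p)^{-1}e^{-\nu_0t}$.

Let moreover $\mathcal A$ be compact, $\cL=\mathcal B+P+\mathcal A$ and
$\lambda<\nu_0$. Then the spectrum of $\cL$ in
$\{\operatorname{Re}z\ge-\lambda\}$ is a finite set of isolated eigenvalues.
The associated spectral projector $\Pi$ has finite rank, and
$\|e^{t\cL}(1-\Pi)\|\le C_\lambda e^{-\lambda t}$.
\end{proposition}

\subsection*{A system of differential inequalities}

\begin{lemma}\label{lem:ode}
Let $k\ge3$, and let $0\le x_0\le x_3\le x_k$ be Lipschitz functions on
$[t_0,t_1]$. Assume that, almost everywhere,
\[
x_0'\le-\nu_0x_0+\vartheta x_3+p,\qquad
x_j'\le-(\nu_0+1)x_j+\Gamma_jx_0+p\quad(j=3,k),
\]
with constants $\Gamma_j\ge1$ and bounded measurable functions
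$\vartheta,p\ge0$. Then $x_k\le\Gamma_ky$, where
\[
y'=(\Gamma_3\vartheta-\nu_0)y+p,\qquad y(t_0)=x_k(t_0).
\]
\end{lemma}

\begin{proof}
The triple $(y,\Gamma_3y,\Gamma_ky)$ satisfies the reverse inequalities.
Hence $z=(x_0-y)_++(x_3-\Gamma_3y)_++(x_k-\Gamma_ky)_+$ satisfies $z'\le Cz$
and $z(t_0)=0$, so it vanishes.
\end{proof}

\end{document}
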